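\documentclass[12pt,twoside]{amsart}
\usepackage{amsfonts,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\hh}{{\mathbb H}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The $\zz^{n-1}\oplus\zz(\delta)$ lattice]{A short proof of the
Owens--Strle characterisation of the $\zz^{n-1}\oplus\zz(\delta)$ lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Owens and Strle on characteristic
covectors of definite lattices. It uses neither Elkies' theorem nor the
gluing of lattices. The proof also shows that a positive-definite integral
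lattice of rank $n$ not of the form $\zz^{n-1}\oplus\zz(\delta)$ has a
characteristic covector of square at most $n-4/3$, and this bound is sharp.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

When a rational homology sphere bounds a smooth definite four-manifold,
inequalities of Fr{\o}yshov \cite{f} and of Ozsv\'ath and Szab\'o \cite{osz}
prevent the characteristic covectors of the intersection form from being too
short. To turn this into an obstruction, one needs to know how short a
characteristic covector every definite lattice must have. Write $m(L)$ for
the least square of a characteristic covector of a positive-definite lattice
$L$, and $\zz(\delta)$ for the lattice spanned by one vector of square
$\delta$. The purpose of this paper is to give a simple proof of the
following result.

\begin{maintheorem}[Owens and Strle {\cite[Theorem 1]{os}}]
\label{thm:main}
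Every positive-definite integral lattice $L$ of rank $n\ge1$ and determinant
$\delta$ satisfies
$$m(L)\le
\begin{cases}
n-1+1/\delta & \text{for odd $\delta$,}\\
n-1 & \text{for even $\delta$,}
\end{cases}$$
with equality exactly when $L\cong\zz^{n-1}\oplus\zz(\delta)$.
\end{maintheorem}

We obtain it in a stronger form.

\begin{maintheorem}
\label{thm:gap}
If $L$ is as above and $L\not\cong\zz^{n-1}\oplus\zz(\delta)$, then
$m(L)\le n-4/3$.
\end{maintheorem}

Equality holds for $\zz^{n-2}\oplus\zz(3)\oplus\zz(3)$, so this is the best
bound that depends only on $n$.

The case $\delta=1$ of Theorem \ref{thm:main} is due to Elkies
\cite{elkies}. Owens and Strle first studied determinant $3$ using theta
series \cite{os3}, and Golla and Larson \cite{gl} have a refinement for
determinant $2$. The only earlier proof of the general case that we know is
the one in \cite{os}. It uses Wall's decomposition of linking pairings to
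build a tower of lattices from $L^4$ up to a unimodular lattice, to which
Elkies' theorem is applied. Most of the work lies in descending the tower
when its top is $\zz^{4n}$. This takes three lemmas, for different kinds of
prime step, and three counting sublemmas.

We look instead at a shortest nonzero vector $v$ of the dual lattice. If
$v^2\le1$, we pass to the sublattice orthogonal to $v$. This lowers $n$ by
$1$ and $m$ by at most $1$, so we can use induction. If $v^2>1$, a direct
argument with theta series applies. That case and the case of rank two are
treated in Section \ref{sec:special}, and the induction is in Section
\ref{sec:proof}. The determinant is never factored, and Elkies' theorem is
not assumed.

The theta series argument is modelled on that of Elkies, who divides the
theta series of $L$ by that of $\zz^n$ and applies the maximum principle. We
do this for all cosets of $L$ in its dual at once, and we differentiate
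first. The transformation law for these cosets is the classical Weil
representation, and differentiating a vector-valued modular form to constrain
its leading exponents is familiar from the Wronskian method \cite{mason}. The
inductive step is nearest-plane rounding, as in \cite{babai}.

In Section \ref{sec:app} we note what Theorem \ref{thm:gap} adds to
\cite[Theorem 2]{os}. Here $d$ is the correction term of \cite{osz}.

\begin{maincorollary}
\label{cor:d}
Let $X$ be a smooth compact negative-definite four-manifold with
$b_2(X)=n\ge1$, whose boundary $Y$ is a rational homology sphere. Then either
$X$ has intersection form $(n-1)\langle-1\rangle\oplus\langle-\delta\rangle$
for some $\delta$, or $d(Y,\mathfrak t)\ge1/3$ for some spin$^c$ structure
$\mathfrak t$ on $Y$.
\end{maincorollary}

\section{Short characteristic covectors in two special cases}
\label{sec:special}

Throughout, $L$ is a lattice spanning a Euclidean space $V$ of dimension
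$n\ge1$, and $x\cdot y\in\zz$ for all $x,y\in L$. We write $x^2$ for
$x\cdot x$ and call $x$ a {\it unit vector} if $x^2=1$. The {\it dual
lattice} $L'=\{y\in V: y\cdot L\subset\zz\}$ contains $L$ with index
$\delta=\det L$. A vector $\xi\in V$ is a {\it characteristic covector} if
$\xi\cdot x\equiv x^2\pmod 2$ for all $x\in L$. Since $x\mapsto x^2$ is
additive modulo $2$ on $L$, it is enough to check this on generators, and the
characteristic covectors form a coset of $2L'$ in $L'$. The function $m$ is
additive under orthogonal sums, and $m(\zz(\delta))$ is $1/\delta$ for odd
$\delta$ and $0$ for even $\delta$.

\begin{lemma}
\label{lem:two}
If $L$ has rank two and no unit vector, then $m(L)\le2/3$.
\end{lemma}

\begin{proof}
A reduced basis $e_1,e_2$ has Gram matrix
$\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$ with
$0\le2b\le a\le c$, and $a\ge2$. Let $s,t\in\{0,1\}$ be the residues of $a,c$
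modulo $2$. The vector $\xi$ with $\xi\cdot e_1=s$ and $\xi\cdot e_2=t$ is
characteristic, and
$$\xi^2=\frac{cs^2-2bst+at^2}{ac-b^2}.$$
If $st=0$, then $\xi^2\le c/(\frac34ac)\le2/3$. If $s=t=1$, then
$\xi^2\le2/3$ rearranges to $(2b-3)^2\le(2a-3)(2c-3)$. This holds because
$a\ge3$, so that $|2b-3|\le2a-3\le2c-3$.
\end{proof}

For $\tau$ in the upper half-plane $\hh$ and $r\in\rr$, put
$q^r=e^{\pi ir\tau}$. We use two classical facts about the functions
$$\theta(\tau)=\sum_{k\in\zz}q^{k^2},\qquad
\eta(\tau)=q^{1/12}\prod_{k\ge1}(1-q^{2k})$$
(see \cite[Chapter 10]{ss}): neither has a zero in $\hh$, and
\begin{equation}
\label{eq:eta}
|\eta(\tau+1)|=|\eta(\tau)|,\qquad |\eta(-1/\tau)|=|\tau|^{1/2}|\eta(\tau)|.
\end{equation}
We also use Poisson summation for a Gaussian: for $a,b\in V$,
\begin{equation}
\label{eq:poisson}
\sum_{x\in a+L}e^{2\pi i\,b\cdot x}\,e^{-\pi ix^2/\tau}
=\frac{(\tau/i)^{n/2}}{\sqrt\delta}
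\sum_{y\in L'}e^{2\pi i\,a\cdot y}\,q^{(y-b)^2}.
\end{equation}
Estimates $O(\cdot)$ refer to $\im\tau\to\infty$ and are uniform in
$\re\tau$. If a holomorphic function is $O(|q|^r)$, then so is its
derivative, by Cauchy's estimate on discs of radius $1$. Taking $L=\zz$,
$a=0$ and $b=0$ or $1/2$ in \eqref{eq:poisson} gives
\begin{equation}
\label{eq:theta}
\theta(-1/\tau)=(\tau/i)^{1/2}\theta(\tau),\qquad
\theta(1-1/\tau)=(\tau/i)^{1/2}\,2q^{1/4}\bigl(1+O(|q|)\bigr).
\end{equation}

\begin{proposition}
\label{prop:long}
If every nonzero vector of $L'$ has square greater than $1$, then
$m(L)\le n-4/3$.
\end{proposition}

\begin{proof}
Suppose that $m=m(L)>n-4/3$. For each coset $\gamma\in L'/L$ let
$\theta_\gamma(\tau)=\sum_{x\in\gamma}q^{x^2}$. Define holomorphic maps
$F,G:\hh\to\cc^{L'/L}$ by
$$F=\left(\frac{\theta_\gamma}{\theta^n}\right)_{\gamma\in L'/L},\qquad
G=\frac{\theta^4}{\eta^8}\,\dot F,$$
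where $\dot F$ is the derivative of $F$. We will show that the Hermitian norm
$\|G\|$ is invariant under $\tau\mapsto\tau+2$ and $\tau\mapsto-1/\tau$ and
tends to zero at the cusps $\infty$ and $1$. This will force $G=0$.

\smallskip
{\it Invariance.} Since $x^2$ is constant modulo $1$ on each coset $\gamma$,
we have $F(\tau+2)=TF(\tau)$ for a constant diagonal unitary matrix $T$.
Formula \eqref{eq:poisson} with $b=0$, together with \eqref{eq:theta}, gives
$F(-1/\tau)=SF(\tau)$, where
$S=(\delta^{-1/2}e^{2\pi i\,\gamma\cdot\beta})_{\gamma,\beta}$. The matrix
$S$ is unitary by orthogonality of the characters of $L'/L$. Differentiating,
$$\|\dot F(\tau+2)\|=\|\dot F(\tau)\|,\qquad
\|\dot F(-1/\tau)\|=|\tau|^2\,\|\dot F(\tau)\|.$$
By \eqref{eq:eta} and \eqref{eq:theta}, $|\theta^4/\eta^8|$ is unchanged by
the first substitution and multiplied by $|\tau|^{-2}$ by the second. So
$\|G\|$ is invariant under both.

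\smallskip
{\it The cusp $\infty$.} The hypothesis on $L'$ gives
$F=(1,0,\dots,0)+O(|q|)$, where the first coordinate is that of $\gamma=0$.
Hence $\dot F=O(|q|)$. As $\theta^4/\eta^8=O(|q|^{-2/3})$, we get
$$\|G(\tau)\|=O(|q|^{1/3})\longrightarrow0.$$

\smallskip
{\it The cusp $1$.} Let $\xi$ be a characteristic covector. Then
$x^2-\xi\cdot x$ is constant modulo $2$ on each coset $\gamma$. So, up to a
constant factor, $\theta_\gamma(1-1/\tau)$ is the left side of
\eqref{eq:poisson} with $a\in\gamma$ and $b=\xi/2$. Each exponent
$(\xi-2y)^2/4$ on the right side is at least $m/4$, because $\xi-2y$ is
characteristic. Dividing by $\theta(1-1/\tau)^n$ and using \eqref{eq:theta},
we find $F(1-1/\tau)=O(|q|^{(m-n)/4})$. Differentiating this function of
$\tau$ gives
$$\tau^{-2}\dot F(1-1/\tau)=O(|q|^{(m-n)/4}).$$
By \eqref{eq:eta} and \eqref{eq:theta},
$\tau^2\,(\theta^4/\eta^8)(1-1/\tau)=O(|q|^{1/3})$. Multiplying these two
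estimates and using $m>n-4/3$, we get
$$\|G(1-1/\tau)\|=O(|q|^{(m-n)/4+1/3})\longrightarrow0.$$

\smallskip
{\it Conclusion.} Every orbit of the group generated by the two substitutions
meets
$$D=\{z\in\hh:\ 0\le\re z\le2,\ |z|\ge1,\ |z-2|\ge1\}$$
(take a point of the orbit with largest imaginary part and translate it). The
closure of $D$ in the Riemann sphere is $D\cup\{1,\infty\}$. If
$z=1-1/\tau$ lies in $D$, then $|\re\tau|\le1/2$, so $\im\tau\to\infty$ as
$z\to1$ in $D$. Thus $\|G\|$ tends to zero at both ends of $D$, and it
attains its maximum over $\hh$ at some point $\tau_0$.

By the Cauchy--Schwarz inequality, the holomorphic function
$\tau\mapsto\langle G(\tau),G(\tau_0)\rangle$ has maximal modulus at
$\tau_0$, so it is constant. It tends to zero at $\infty$. Hence
$G(\tau_0)=0$, and $G$ vanishes identically. Therefore $F$ is the constant
$(1,0,\dots,0)$, and $\theta_0=\theta^n=1+2nq+\cdots$. So $L\subset L'$
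contains a unit vector, contrary to hypothesis.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\begin{lemma}
\label{lem:slice}
Let $n\ge2$, let $v$ be a shortest nonzero vector of $L'$, and let
$K=L\cap v^\perp$. Then $K$ has rank $n-1$, and $m(L)\le m(K)+v^2$.
\end{lemma}

\begin{proof}
Since $v$ is primitive in $L'$, there is $u\in L$ with $u\cdot v=1$. Then $L$
is generated by $K$ and $u$, and $K$ spans $v^\perp$. Let $\zeta\in v^\perp$
be a shortest characteristic covector of $K$, and choose a real number
$t\in[-1,1]$ with $\zeta\cdot u+t\in u^2+2\zz$. The vector $\xi=\zeta+tv$
satisfies $\xi\cdot x\equiv x^2\pmod2$ for $x\in K$ and for $x=u$. So it is
characteristic for $L$, and $\xi^2=\zeta^2+t^2v^2\le m(K)+v^2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:gap}]
We first show, by induction on $n\ge2$, that $m(L)\le n-4/3$ if $L$ has no
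unit vector. For $n=2$ this is Lemma \ref{lem:two}. For $n\ge3$, take $v$ and
$K$ as in Lemma \ref{lem:slice}. If $v^2>1$, apply Proposition
\ref{prop:long}. If $v^2\le1$, then, as $K\subset L$ has no unit vector,
$$m(L)\le m(K)+1\le(n-1)-\tfrac43+1=n-\tfrac43.$$

Now let $L$ be arbitrary. A unit vector of an integral lattice spans an
orthogonal summand, so $L\cong\zz^k\oplus M$, where $M$ is zero or has no
unit vector. If $M$ has rank at least two, then
$m(L)=k+m(M)\le n-4/3$, which is strictly below both bounds in Theorem
\ref{thm:main}. Otherwise $L\cong\zz^{n-1}\oplus\zz(\delta)$, and
$m(L)=n-1+m(\zz(\delta))$ equals the stated bound.
\end{proof}

\begin{remark}
A reader who prefers to quote Elkies' theorem, as \cite{os} does, can omit
the theta series altogether. That theorem says that a positive-definite
unimodular lattice $U\not\cong\zz^r$ of rank $r$ has $m(U)\le r-8$
\cite{elkies}. Proposition \ref{prop:long} follows from it by the gluing of
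\cite[Proposition 3.1]{os}, which can be condensed as follows.

Let $N\supset L$ be a maximal integral lattice in $V$. If $x\in N'$ and
$p^2x\in N$ for a prime $p$, then $(px)^2\in\zz$, so $px\in N$ by maximality.
Hence the exponent of $N'/N$ is square-free, and so divides $1+a^2+b^2$ for
some integers $a,b$. The lattice
$$U=N^4+\{(x,\,y,\,ax-by,\,bx+ay):x,y\in N'\}$$
is then integral. It contains $N^4$ with index $(\det N)^2$, so it is
unimodular. Also $L^4\subset U\subset(L')^4$. Under the hypothesis of
Proposition \ref{prop:long}, $U$ has no unit vector, and therefore
$4m(L)=m(L^4)\le m(U)\le4n-8$.
\end{remark}

\section{Proof of Corollary \ref{cor:d}}
\label{sec:app}

By \cite[Theorem 9.6]{osz}, each spin$^c$ structure $\mathfrak s$ on $X$
satisfies $c_1(\mathfrak s)^2+n\le4d(Y,\mathfrak s|_Y)$. Let $L$ be
$H_2(X;\zz)$ modulo torsion, with the negative of the intersection form.
Every characteristic covector of $L$ comes from some $c_1(\mathfrak s)$, so
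we may choose $\mathfrak s$ with $c_1(\mathfrak s)^2=-m(L)$. Unless
$L\cong\zz^{n-1}\oplus\zz(\delta)$, Theorem \ref{thm:gap} now gives
$4d(Y,\mathfrak s|_Y)\ge n-m(L)\ge4/3$. \qed

\end{document}
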